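\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hh}{[[\hbar]]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The holomorphic $a,c$ anomalies to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
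\maketitle

The trace anomaly of a four-dimensional conformal field theory has two coefficients, $a$ and $c$.
With $\cN=1$ supersymmetry they are determined by the action of the $R$-symmetry on the fermions \cite{AFGJ}:
\[
a=\frac{3}{32}\left(3\Tr R^3-\Tr R\right),\qquad c=\frac1{32}\left(9\Tr R^3-5\Tr R\right).
\]
In the holomorphic twist, the $R$-symmetry becomes part of an action of holomorphic vector fields on $\C^2$.
Williams \cite[\S4]{W} showed that for theories of Yang--Mills type the anomaly of this action is
\begin{equation}\label{eqn:Theta}
\Theta(R)=\frac23(a-c)\ch_1\ch_2+\frac19\left(c-\frac53a\right)\ch_1^3 .
\end{equation}
This is a one-loop statement, obtained by applying the Riemann--Roch theorem to the underlying free theory.

The full anomaly is a power series in $\hbar$, and its higher terms have two possible sources.
A general holomorphic interaction has anomalous graphs with many loops.
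Also, even for Yang--Mills type, a quantization involves a choice of local corrections at every order, and the anomaly can depend on that choice.

In this paper we compute the whole series, for arbitrary holomorphic interactions, in every complex dimension $n$, and for every perturbative quantization.
The main result, theorem \ref{thm:main}, is that the central charge is
\[
\frac{\hbar}{2}\left[\widehat A(x)\str e^{\rho_\hbar(x)}\right]_{n+1}+\text{(an explicit Green--Schwarz term)} ,
\]
where $\rho_\hbar$ is the linear part of the quantum-corrected action of $\gl_n$ on the fields.
In particular, if affine vector fields act as they do classically, then the Riemann--Roch formula is exact.
This is a holomorphic version of the Adler--Bardeen theorem \cite{AB}.
For theories without derivative interactions or fields of negative weight, we also prove that the one-loop obstruction is the only obstruction to quantization.

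In dimension two it follows that \eqref{eqn:Theta} holds to all orders, without the Yang--Mills hypothesis, whenever the action of affine vector fields is uncorrected.
For semisimple gauge theories whose chiral scalars have $R$-charge strictly between $0$ and $2$, we show that the only effect of any other choice of quantization is to mix $R$ with flavor symmetries.
The extremality condition of Intriligator and Wecht \cite{IW} then has a meaning inside the twist: it holds exactly when no quantization corrects $a$ at two loops.

Closest to this work are the following results.
Bomans and Wu \cite{BW} recover $a,c$ from a ternary bracket of the twisted stress tensor, by a physical argument that uses the three-point function of the untwisted superconformal theory.
Bomans, Garner, Williams, and Wu \cite{BGWW} treat extended supersymmetry and adapt $a$-maximization to the twist, noting that their formulation is not fully intrinsic to it.
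Gui and Williams \cite{GW1,GW2} prove a local Riemann--Roch theorem in every dimension for tensor modules of the higher Witt algebra, the algebraic counterpart of the free case.
For interacting theories, Wang \cite{Wang} and Wang and Williams \cite{WW} prove ultraviolet finiteness to all orders.
The description of anomalies by graph integrals is developed in \cite{BGKWY,Wang,GKW}, and in \cite{Li} for $n=1$.
What we add is the evaluation of the resulting central charge, and a normal form which extends that evaluation to all quantizations.
Our results are perturbative and concern Lagrangian theories on flat space.

Section \ref{s:model} introduces the theories and a grading on their local functionals.
Section \ref{s:graphs} shows that each loop raises this grading by $n$, evaluates the one-loop graphs, and proves the normal form.
The main result is in section \ref{s:rr}.
We return to $a,c$ in section \ref{s:ac} and work out supersymmetric QCD in section \ref{s:qcd}.

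\tableofcontents

\section{A local model for the stress tensor}\label{s:model}

We use the Batalin--Vilkovisky (BV) formalism of \cite{C,CG}.
To allow superpotentials we retain only the $\mathbb Z/2$-grading on fields.
Signs follow the Koszul rule, and functionals are taken modulo constants.

\subsection{Holomorphic functionals}

Let $V$ be a finite-dimensional super vector space with a nondegenerate graded skew pairing of parity $n-1$.
The fields are $\phi\in\Omega^{0,\bullet}(\C^n)\otimes V$, with BV pairing $\omega(\phi,\phi')=\int d^nz\,\langle\phi,\phi'\rangle$.
The linear differential is $Q=\dbar+Q^{hol}$, where $Q^{hol}$ is an odd, square-zero, skew-adjoint holomorphic differential operator with constant coefficients.

Let $\cT=\Omega^{0,\bullet}(\C^n,T)$ be the Dolbeault resolution of holomorphic vector fields, with Chevalley--Eilenberg differential $d_\cT$.
The background field is $\mu\in\cT[1]$, and $J\mu=(\del_j\mu^i)$ is its Jacobian.

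A local functional is \emph{holomorphic} if it is $\int f\,d^nz$, where $f$ is a constant-coefficient power series in the holomorphic derivatives $\del^\alpha\mu^i,\del^\alpha\phi^a$, with finitely many terms of each polynomial degree.
Such functionals are $\dbar$-closed.
Each homogeneous term is determined by its \emph{symbol}, obtained by polarizing and replacing derivatives on the $j$th input by a momentum $\lambda_j\in(\C^n)^*$, subject to $\sum\lambda_j=0$.

Let $\cN$ be the space of holomorphic functionals which vanish at $\phi=0$ and are killed by the contractions $\iota_i=\del/\del\mu^i$ with constant vector fields.
Eliminating the momentum of one input $\phi$ from the symbol makes the momenta of the inputs $\mu$ independent.
This identifies $\cN$ with $\cC_b/\sum_i\del_i\cC_b$, where $\cC_b$ consists of the series whose monomials contain $\phi$ and contain no undifferentiated $\mu$.

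\begin{dfn}
A \emph{holomorphic theory with stress tensor} is an even functional
\[
I_{cl}\in\tfrac12\,\omega(\phi,\mu^i\del_i\phi)+\cN ,
\]
at least cubic when $\mu=0$, such that $(Q+d_\cT)I_{cl}+\frac12\{I_{cl},I_{cl}\}$ is independent of $\phi$.
\end{dfn}

Thus $I_{cl}$ is a classical $\cT$-background in which constant vector fields act by translations.
The other vector fields may act nonlinearly and up to homotopy.

\begin{dfn}
The \emph{excess} of a monomial is its number of derivatives minus its number of factors $\mu$.
\end{dfn}

Excess grades the holomorphic functionals and is preserved by $d_\cT$.
Every term of $I_{cl}$ and of $\cN$ has nonnegative excess.
The terms of excess zero in $\cN$ are functions of $J\mu$ and the undifferentiated field $\phi$.

Let $\Def$ be the complex of all local functionals of $(\mu,\phi)$, with smooth coefficients, modulo those of $\mu$ alone.
Its differential is $D=Q+d_\cT+\{I_{cl},-\}$.
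We also write $D$ for the square-zero derivation that $Q^{hol}+d_\cT+\{I_{cl},-\}$ induces on power series in $\del^\alpha\mu,\del^\alpha\phi$.
Undifferentiated $\mu$ occurs in this derivation only through the transport terms $\mu^i\del_i$, so
\begin{equation}\label{eqn:cartan}
[D,\iota_i]=\del_i .
\end{equation}
Hence $\cN\subset\Def$ is a subcomplex.

We call the theory \emph{tensorial} if
\[
I_{cl}=\tfrac12\,\omega(\phi,L_\mu\phi)+I_{int}(\phi),\qquad L_\mu=\mu^i\del_i+\tfrac12\tr J\mu-\rho(J\mu),
\]
for a completely reducible representation $\rho$ of $\gl_n$ preserving the pairing.
Then $L_\mu$ is the Lie derivative on the natural bundle $\cV$ associated to $\rho-\frac12\tr$.
The \emph{weights} of the fields are the eigenvalues of $\frac n2-\rho(1)$.
For example, the power $K^\lambda$ of the canonical bundle has weight $n\lambda$.
Each monomial of a $\gl_n$-invariant holomorphic functional satisfies
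\begin{equation}\label{eqn:weight}
\text{excess}+\text{sum of the weights of its factors }\phi=n .
\end{equation}

A \emph{gauge algebra} for a tensorial theory is a semisimple Lie algebra $\fg$, possibly zero, acting on $V$ and preserving all of these data, such that each $X\in\fg$ acts as $[D,\iota_X]$ with $\iota_X$ the derivative along a constant odd field.
In a gauge theory this field is the constant ghost.
We write $\cN^{inv}$ for the $\gl_n\oplus\fg$-invariants in $\cN$.

\subsection{Quantizations and central charges}

An \emph{effective family} is a collection of functionals $I[L]$ of $(\mu,\phi)$ over $\C\hh$ which obeys the renormalization group and locality axioms of \cite{CG} and has classical limit $I_{cl}$.
Put
\[
O[L]=(Q+d_\cT)I[L]+\tfrac12\{I[L],I[L]\}_L+\hbar\triangle_LI[L].
\]
The family is a \emph{quantization} if $O[L]$ is independent of $\phi$.
This is the data of a quantum theory together with a quantum $\cT$-background, as in \cite[\S2]{W}.
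A \emph{homotopy} is a quantization over $\Omega^\bullet([0,1])$, with the de Rham differential added to $Q$.

We use the following facts from \cite[Chapters 2 and 5]{C} and \cite[Chapters 7 and 13]{CG}.
They also hold over $\Omega^\bullet([0,1])$, compatibly with restriction to the endpoints.
\begin{enumerate}
\item[(F1)] For $g\ge1$, the extensions of an effective family from $\C[\hbar]/\hbar^g$ to $\C[\hbar]/\hbar^{g+1}$ form a nonempty torsor over the even local functionals $H$. We write the action as adding $\hbar^gH$.
\item[(F2)] If the family is a quantization modulo $\hbar^g$, the $L\to0$ limit of the $\hbar^g$ term of $O[L]$ is a cocycle in $\Def$. It vanishes exactly when the extension is a quantization modulo $\hbar^{g+1}$. Adding $\hbar^gH$ changes it by $DH$.
\item[(F3)] For a quantization, $O[L]$ is a local cocycle of $\cT$ independent of $L$. We call it the \emph{anomaly}.
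\end{enumerate}
By (F3) over $\Omega^\bullet([0,1])$, homotopic quantizations have cohomologous anomalies.
The \emph{central charge} is the component of the anomaly class in $H^1_{loc}(\cT)\hh$.
For a $\mathbb Z$-graded quantization it is the whole class.
A holomorphic functional of $\mu$ has degree one when it has $n+1$ inputs.

For a polynomial $P$ of degree $n+1$ on a vector space, viewed as a symmetric multilinear form, and an odd field $Z$ valued in that space, set
\[
\Phi_P(Z)=\kappa_n\int P(Z,\del Z,\dots,\del Z),\qquad \kappa_n=\pm(2\pi i)^{-n}.
\]
The map $P\mapsto[\Phi_P(J\mu)]$ identifies invariant polynomials of degree $n+1$ on $\gl_n$ with $H^1_{loc}(\cT)$ \cite{Wgf}, \cite[\S2]{W}.
For $x\in\gl_n$ we write
\[
\ch_k=\frac{\tr x^k}{k!},\qquad \widehat A(x)=\det\frac{x/2}{\sinh(x/2)},\qquad \Td=e^{\ch_1/2}\widehat A ,
\]
and $[\,\cdot\,]_k$ denotes the part of polynomial degree $k$.
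The sign of $\kappa_n$ is fixed in proposition \ref{prop:wheel}.
It makes the central charge of the scalar $\beta\gamma$ system $\hbar[\Td]_{n+1}$, which is the normalization of \cite{W}.

\section{Feynman graphs and descent}\label{s:graphs}

Throughout this section $I$ denotes an even element of $I_{cl}+\hbar\cN\hh$.

\subsection{The anomaly of a graph}

Let $\Gamma$ be a connected graph with vertices $0,\dots,m$, a nonempty set $E$ of oriented internal edges, and $\ell=|E|-m$ loops.
Let $\lambda_v$ be the total external momentum at $v$.
Regard $\Gamma$ as an electrical network with resistances $t_e>0$.
Let $p_e(t)\in(\C^n)^*$ be the current in $e$ when $\lambda_v$ enters at each $v$.
It is linear in $\lambda$ and invariant under rescaling $t$.

Place the symbol of $I$ at each vertex, with momenta $\pm p_e$ on the internal legs, and contract along the edges by the inverse pairing on $V$.
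Only $\phi$ propagates.
Call the resulting polynomial $f_\Gamma(p)$, suppressing the external momenta.
Define $O_\Gamma(I)$ to be the holomorphic functional with symbol
\begin{equation}\label{eqn:OG}
\pm(2\pi i)^{-n\ell}\int_{\{t_e>0,\ \sum t_e=1\}}f_\Gamma(p(t))\prod_{e\notin\Gamma'}d^np_e(t),
\end{equation}
where $\Gamma'$ is a spanning tree and the sign comes from the orientations.
These integrals were introduced in \cite{BGKWY}.
The next statement is essentially contained in \cite{Wang,WW}.
We prove it in the form we need.

\begin{prop}\label{prop:graphs}
In the gauge $\dbar^*$, the Feynman expansion $W(P_{\epsilon<L},I)$ has a limit $I[L]$ as $\epsilon\to0$, and
\[
\lim_{L\to0}O[L]=O(I):=(Q^{hol}+d_\cT)I+\sum_\Gamma\frac{\hbar^{\ell}}{|\operatorname{Aut}\Gamma|}O_\Gamma(I).
\]
The effective family $I[L]$ is a quantization if and only if $O(I)$ is independent of $\phi$, and then $O(I)$ is its anomaly.
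\end{prop}

We say that this family is \emph{generated} by $I$.

\begin{proof}
The scalar parts of the heat kernel $K_L$ and propagator $P_{\epsilon<L}$ are obtained, up to sign, by restricting to $t=L$ or integrating over $[\epsilon,L]$ the form
\[
(2\pi i)^{-n}e^{-z\cdot y}d^ny,\qquad y=\bar z/t .
\]
Here $z$ is the difference of the endpoints, and $d$ also acts on $t$.
A holomorphic derivative multiplies this form by a component of $\mp y$.

Choose vertex $0$ to have an external leg and put $w_v=z_v-z_0$.
Let $N$ be the incidence matrix with column $0$ removed, and let $t$ also denote the diagonal matrix of resistances.
Define
\[
M=N^Tt^{-1}N,\qquad G=M^{-1},\qquad C=t^{-1}NG,\qquad u=M\bar w .
\]
Then $\bar w=Gu$, the edge variables are $y=Cu$, the product of the exponentials is $e^{-w\cdot u}$, and $p=C\lambda$.
The entries of $C$ and $G$ are the currents and potentials of unit flows.
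Therefore $|C_{ev}|\le1$ and $|G_{vv'}|\le\sum t_e$.

Integrate the product of the external fields over $z_0$.
The result is compactly supported in those $w_v$ at which there is an external leg, and independent of the others.
It is thus a rapidly decaying superposition of forms $e^{\lambda\cdot w-\bar\lambda\cdot\bar w}\eta(d\bar w)$, with $\eta$ a monomial.
If $h$ is a polynomial times the exponential of a linear function, then
\[
\frac{(\det M)^n}{\pi^{nm}}\int_{\C^{nm}}e^{-w\cdot M\bar w+\lambda\cdot w}\,h(M\bar w)\,d^{2nm}w=h(\lambda).
\]
Integrating over $w$ therefore gives the following form on $(0,\infty)^E$:
\begin{equation}\label{eqn:Omega}
\pm(2\pi i)^{-n\ell}\,e^{-\bar\lambda\cdot G\lambda}f_\Gamma(C\lambda)\Big[\eta(d(Gu))\prod_ed^n(Cu)_e\Big].
\end{equation}
The square brackets denote the coefficient of $d^{nm}u$, evaluated at $u=\lambda$.

The exponential is at most one, and the rest is polynomial in $\lambda,C,G,dC,dG$.
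If $g_1,\dots,g_k$ are bounded real rational functions on an open $k$-cube, then $\int|dg_1\wedge\dots\wedge dg_k|<\infty$.
Indeed, the image of $g$ is bounded, and B\'ezout's theorem bounds the number of regular points in a fiber.
So \eqref{eqn:Omega} is absolutely integrable over $(0,L]^E$ and over each face $t_e=L$, with a polynomial bound in $\lambda$.
This proves that $I[L]$ exists.

Now replace $t$ by $Lt$.
This fixes $C$ and multiplies $G$ by $L$.
As $L\to0$, dominated convergence removes the exponential and all terms with $\deg\eta>0$.
The incidence matrix of a spanning tree is unimodular, so $\prod_ed^ny_e=\pm d^{nm}u\prod_{e\notin\Gamma'}d^ny_e$.
The limit is therefore the integrand of \eqref{eqn:OG}, pulled back by radial projection.
Its integral over the cube is zero, so $I[L]\to I$.

The expression $\frac12\{I[L],I[L]\}_L+\hbar\triangle_LI[L]$ is the sum over graphs with $K_L$ on one edge and $P_{0<L}$ on the others.
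For each graph this is the integral of \eqref{eqn:Omega} over the faces $t_e=L$, oriented as part of the boundary of the cube.
Their union projects bijectively onto the simplex, which gives the formula for $O(I)$.
To obtain the properly supported parametrices of \cite{CG}, multiply the propagator by a cutoff equal to one near the diagonal.
This multiplies the test forms by cutoffs and adds to $K_L$ a kernel tending to zero in $C^\infty$, so the limits are unchanged.

Finally, $O[L]$ satisfies the linearization at $I[L]$ of the renormalization group equation \cite[Chapter 5]{C}.
Give $\phi$ degree one and give $\mu,\hbar$ degree two.
Every $\phi$-dependent term of $I[L]$ has degree at least three.
So the linearized flow changes a term only by terms of higher degree, or of equal degree and higher order in $\hbar$.
In this ordering, the first nonzero $\phi$-dependent term of $O[L]$ is independent of $L$, and hence occurs in $O(I)$.
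The last assertion follows.
\end{proof}

\begin{lem}\label{lem:count}
The functionals $O_\Gamma(I)$ have the following properties.
\begin{enumerate}
\item The graphs with $\ell=0$ contribute $\frac12\{I,I\}$. A graph with $\ell\ge1$ and a bridge contributes zero. For $\ell=1$ only wheels with $n+1$ vertices contribute.
\item The excess of a term of $O_\Gamma(I)$ is $n\ell$ plus the sum of the excesses of its vertices.
\item The $\phi$-dependent part of $O(I)$ lies in $\cN\hh$.
\item In a tensorial theory, if $I$ is $\gl_n\oplus\fg$-invariant then so is $O(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For degree reasons \eqref{eqn:OG} vanishes unless $|E|=n\ell+1$.
For $\ell=0$ this leaves a single edge.
Currents do not depend on the resistance of a bridge.
So if $\ell\geq1$ and there is a bridge, then $p$ depends on fewer parameters than the dimension of the simplex, and the integrand is zero.

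(2) The currents are linear in $\lambda$, and each $d^np_e$ has degree $n$ in $\lambda$.

(3) We have $\iota_iI=\pm\frac12\omega(\phi,\del_i\phi)$, the Hamiltonian of a translation.
Applying $\iota_i$ to $(Q^{hol}+d_\cT)I+\frac12\{I,I\}$ gives the variation of $I$ under translation of both $\mu$ and $\phi$, which is zero.
In a contributing graph with loops, a vertex labeled by $\iota_iI$ joins two edges in series and has no external momentum.
The currents depend only on the sum of those two resistances, so the integrand again vanishes.

(4) The contractions are invariant under $\rho$ and $\fg$, and the $p_e$ are scalar combinations of the $\lambda_v$.
Only the determinant characters need checking.
The symbol of an invariant vertex with $k$ legs $\phi$ is equivariant up to the character of $(d^np)^{1-k/2}$.
These exponents sum over the vertices to $1-\ell-k_{ext}/2$, where $k_{ext}$ counts the external legs $\phi$.
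The forms $d^np_e$ supply the missing $\ell$.
\end{proof}

\subsection{Computing the wheel}

Let $I_0$ be the part of $I$ of excess zero.
Its second variation in $\phi$ is given by an operator
\[
\mu^i\del_i+\tfrac12\tr J\mu-Y ,
\]
where $Y$ is an $\End(V)$-valued series in $J\mu$ and $\phi$.
For free theories, the cohomology class in the next proposition is the Riemann--Roch class of \cite{W,GW2}.
We need the identity for cochains and for arbitrary $Y$.
The final integral is the one that produces $\widehat A$ in \cite{FFS,GG}.

\begin{prop}\label{prop:wheel}
For a sign of $\kappa_n$ depending only on $n$, the one-loop graphs with all vertices labeled by $I_0$ contribute exactly $\hbar\,\Phi_P(J\mu,Y)$ to $O(I)$, where
\[
P(x,y)=\tfrac12\big[\widehat A(x)\str_Ve^y\big]_{n+1}.
\]
\end{prop}

\begin{proof}
Treat $Y$ as an independent field.
Take inputs $(\mu,Y)=(\xi_j,y_j)e^{\lambda_j\cdot z}$ for $0\le j\le n$, each multiplied by an odd parameter.
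After extending scalars to a Grassmann algebra, we may assume that the $y_j$ are even.

A wheel with edge lengths summing to one is a configuration of points $s_j\in\mathbb R/\mathbb Z$ up to rotation.
Let $\psi$ be the periodic function with $\psi(s)=\frac12-s$ on $(0,1)$ and $\psi(0)=0$.
The current at $s$ is
\[
p(s)=\sum_k\lambda_k\psi(s-s_k),
\]
because this function is constant on edges, jumps by $\lambda_k$ at $s_k$, and has mean zero.
Setting $s_0=0$ gives $d^np=\det(\lambda_1,\dots,\lambda_n)\,ds_1\cdots ds_n$.
The half-divergence replaces the incoming momentum at $s_j$ by the average $p(s_j)$ of the two adjacent momenta.
So the $j$th vertex contributes $\xi_j\cdot p(s_j)-y_j$.

The wheel has symmetry factor $1/2(n+1)$, and polarizing gives one half of the sum over cyclic orders.
Since $\sum\lambda_j=0$, the determinant is alternating in all $n+1$ momenta.
This cancels the sign from permuting the odd inputs, and the simplices of the cyclic orders tile the torus.
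Up to a universal sign, the symbol is $\frac12(2\pi i)^{-n}\det(\lambda_1,\dots,\lambda_n)$ times
\begin{equation}\label{eqn:torus}
\int_{(\mathbb R/\mathbb Z)^{n+1}}\str\prod_j\Big(\sum_{k\ne j}(\xi_j\cdot\lambda_k)\,\psi(s_j-s_k)-y_j\Big)\,ds ,
\end{equation}
with the factors in the cyclic order of the $s_j$.

A term of the product selects $-y_j$ for $j$ in a subset $S$, and an index $g(j)\neq j$ for each $j\in S^c$.
If some $j\in S^c$ is not a value of $g$, then $s_j$ occurs only in $\psi(s_j-s_{g(j)})$, and the integral vanishes.
Hence $g$ is a permutation of $S^c$, and the integral factors over $S$ and the cycles of $g$.

The set $S$ gives the symmetrized supertrace of the $-y_j$.
A cycle of length $k\ge2$ gives the trace of the corresponding product of matrices $x_j=\xi_j\otimes\lambda_j$, multiplied by
\[
b_k=\int\psi(s_1-s_2)\cdots\psi(s_k-s_1)\,ds=\sum_{q\in\mathbb Z\setminus0}(2\pi iq)^{-k}.
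\]
The product formula for $\sinh$ gives $\exp\big(\sum_{k\ge2}b_k\tr x^k/k\big)=\widehat A(x)$.
Thus \eqref{eqn:torus} is the coefficient of $\varepsilon_0\cdots\varepsilon_n$ in $\widehat A(x)\str e^{-y}$ at $(x,y)=\sum\varepsilon_j(x_j,y_j)$.
As $\widehat A$ is even, replacing $-y$ by $y$ costs the sign $(-1)^{n+1}$.
The result is the symbol of $\Phi_P$.
\end{proof}

\subsection{Descent and a normal form}

An arbitrary quantization may involve corrections with antiholomorphic derivatives and nonconstant coefficients.
We remove them by descent.
The use of \eqref{eqn:cartan} for this purpose follows the calculation of local cohomology in \cite{BDK,Wgf}.

\begin{lem}\label{lem:descent}
The inclusion $\cN\to\Def$ is a quasi-isomorphism.
For a tensorial theory, so is $\cN^{inv}\to\Def$.
\end{lem}

\begin{proof}
Let $\cC$ be the complex of power series in $\del^\alpha\mu,\del^\alpha\phi$, modulo those independent of $\phi$.
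By \eqref{eqn:cartan}, the formula $\theta(f)=\int\iota_1\cdots\iota_nf\,d^nz$ defines a chain map $\cC\to\cN$ of parity $n$.
We show that both $\theta$ and its composite into $\Def$ are quasi-isomorphisms.

Write $\cC=\Lambda[\mu^1,\dots,\mu^n]\otimes\cC_b$.
The differential is $\sum\mu^i\otimes\del_i$ plus a term preserving exterior degree.
Each polynomial degree of $\cC_b$ is projective over $\C[\del_1,\dots,\del_n]$, being a summand of a sum of tensor products with the free factor $\C[\del]\otimes V^*$.
So the Koszul differential $\sum\mu^i\otimes\del_i$ gives a finite resolution of the complex $\cN$, with augmentation $\theta$.
This proves the first claim.

By \cite[Chapter 5, \S6]{C}, taking the top-degree form is a quasi-isomorphism onto $\Def$ from the de Rham complex of $\C^n$ with coefficients in functions of the jets of $(\mu,\phi)$, again modulo functions of $\mu$.
Restrict these functions to holomorphic jets of $(0,0)$-forms.
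This is a quasi-isomorphism, by the formal Dolbeault lemma in each polynomial degree and completeness of the degree filtration.
Its target is
\[
\big(\Omega^\bullet(\C^n,\cC),\ d+dz^i\del_i+D\big),
\]
and substituting the full Dolbeault forms for $\mu,\phi$ gives a chain-level section.
By \eqref{eqn:cartan}, the operator $\exp(\pm dz^i\iota_i)$ intertwines $d+D$ with this differential.
The Poincar\'e lemma now gives a quasi-isomorphism $\cC\to\Def$.
It sends $f$ to the top-degree part of $\exp(\pm dz^i\iota_i)f$, which is $\pm\theta(f)$.

In the tensorial case, $\gl_n\oplus\fg$ acts on $\cC$ by commutators of $D$ with contractions, and $\theta$ is equivariant.
So it acts trivially on the cohomology of $\cN$.
The action is completely reducible in each polynomial degree.
The complement of $\cN^{inv}$ splits into a subcomplex on which $1\in\gl_n$ is invertible and one on which the Casimir of $\mathfrak{sl}_n\oplus\fg$ is invertible.
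Both are therefore acyclic.
\end{proof}

Call a subcomplex $\cN'\subset\cN$ \emph{admissible} if $\cN'\to\Def$ is a quasi-isomorphism and, for every even $I\in I_{cl}+\hbar\cN'\hh$, the $\phi$-dependent part of $O(I)$ lies in $\cN'\hh$.
Lemmas \ref{lem:count} and \ref{lem:descent} show that $\cN$ and $\cN^{inv}$ are admissible.

\begin{prop}\label{prop:normal}
If $\cN'$ is admissible, then every quantization is homotopic to one generated by an element of $I_{cl}+\hbar\cN'\hh$.
\end{prop}

\begin{proof}
Consider
\[
\mathcal K=\{H\in\Omega^\bullet([0,1],\Def)\ :\ H|_0=0,\ H|_1\in\cN'\}.
\]
This is the kernel of a surjection from the acyclic complex $\{H|_0=0\}$ to the acyclic complex $\Def/\cN'$, so it is acyclic.

Suppose that modulo $\hbar^g$ we have constructed $I$ and a homotopy from the given quantization to the one generated by $I$.
For $g=1$ we take $I_{cl}$ and the constant homotopy.
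By (F1), the homotopy extends to an effective family modulo $\hbar^{g+1}$.
Adding a term $\hbar^g((1-s)H_0+sH_1)$, where $s\in[0,1]$, arranges that its endpoints are the given quantization and the family generated by $I$.

By proposition \ref{prop:graphs} and admissibility, the obstruction cocycle of (F2) lies in $\mathcal K$.
It is therefore the differential of $-H$ for some $H\in\mathcal K$.
Add $\hbar^gH$ to the homotopy and $\hbar^gH|_1$ to $I$.
This completes the induction.
\end{proof}

\section{Riemann--Roch theorem for interacting theories}\label{s:rr}

\subsection{The central charge to all orders}

Two pieces of a functional $I\in I_{cl}+\hbar\cN\hh$ will matter.
The first is the part $\tau$ which is linear in $\phi$.
The second is the part of excess zero which is linear in $\mu$ and quadratic in $\phi$.
It has the form
\[
\tfrac12\,\omega\big(\phi,\ \mu^i\del_i\phi-\rho_\hbar(J\mu)\phi\big)
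\]
for a unique linear map $\rho_\hbar\colon\gl_n\to\End(V)\hh$ whose values preserve the pairing infinitesimally.

\begin{thm}\label{thm:main}
Every quantization of a holomorphic theory with stress tensor on $\C^n$ is homotopic to one generated by some $I\in I_{cl}+\hbar\cN\hh$.
For any such $I$, the central charge is represented, to all orders in $\hbar$, by
\[
\hbar\,\Phi_P(J\mu)+\tfrac12\{\tau,\tau\}_\circ,\qquad P(x)=\tfrac12\big[\widehat A(x)\str_Ve^{\rho_\hbar(x)}\big]_{n+1}.
\]
Here $\circ$ denotes the part with $n+1$ inputs and $2n+1$ derivatives.
\end{thm}

The proof is a count of derivatives, in the spirit of Coleman and Hill \cite{CH}.

\begin{proof}
The first assertion is proposition \ref{prop:normal}.
By proposition \ref{prop:graphs}, the central charge is the class of the part of $O(I)$ with $n+1$ inputs $\mu$.
Each of its components of fixed excess $e$ is a cocycle.
The Euler vector field $z^i\del_i$ acts on such a component by $\pm(e-n)$.
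By Cartan's formula this action is null-homotopic on local cochains, the homotopy being insertion of the Euler vector field.
So only the component of excess $n$ contributes to the class.

The term $(Q^{hol}+d_\cT)I$ vanishes at $\phi=0$.
All vertices have nonnegative excess, so by lemma \ref{lem:count} a graph with two or more loops has excess at least $2n$.
Graphs without loops give $\frac12\{\tau,\tau\}_\circ$.
A one-loop graph has excess $n$ only if all of its vertices have excess zero.
By proposition \ref{prop:wheel}, these graphs give a functional of the form $\Phi(J\mu,Y|_{\phi=0})$.
This functional is $(n+1)$-linear and vanishes if one argument is constant.
So its part with $n+1$ inputs $\mu$ involves only the linear term $\rho_\hbar(J\mu)$ of $Y|_{\phi=0}$.
\end{proof}

We call a quantization \emph{affine} if it is homotopic to one generated by an $I$ for which $I-I_{cl}$ involves $\mu$ only through derivatives of order at least two.
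This says that affine vector fields act as they do classically.
It places no condition on corrections to the interaction.

\begin{cor}\label{cor:AB}
Consider a tensorial theory with gauge algebra $\fg$ and arbitrary interaction.
\begin{enumerate}
\item Every affine quantization has central charge exactly $\frac\hbar2[\Td\cdot\ch(\cV)]_{n+1}$.
\item Suppose that no irreducible summand of $\cV^\fg$ occurs in $T^{\otimes p}\otimes(T^*)^{\otimes q}$ with $0\le q-p\le n$. Then every quantization has central charge $\frac\hbar2[\widehat A\str e^{\rho_\hbar}]_{n+1}$, where $\rho_\hbar$ is $\gl_n\oplus\fg$-equivariant and equals $\rho$ modulo $\hbar$.
\end{enumerate}
\end{cor}

The factor $\frac12$ appears because $\cV$ contains both fields and antifields.

\begin{proof}
In (1) we have $\rho_\hbar=\rho$ and $\widehat A\str e^\rho=\Td\cdot\ch(\cV)$.
A term of $\{\tau,\tau\}$ with $n+1$ inputs has at least $2n+2$ derivatives.

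In (2) apply proposition \ref{prop:normal} to $\cN^{inv}$, and write $\tau=\omega(\phi,\alpha(\mu))$.
The part of $\alpha$ with $p$ inputs and $q$ derivatives is an equivariant map from a sum of summands of $T^{\otimes p}\otimes(T^*)^{\otimes q}$ to $\cV^\fg$.
So $\tau$ has no terms of excess at most $n$, and $\{\tau,\tau\}_\circ=0$.
\end{proof}

The second term in theorem \ref{thm:main} is a tree-level exchange of Green--Schwarz type, compare \cite{CL}, and it cannot be omitted in general.
Take the $\beta\gamma$ system in which $\gamma$ is a function and $\beta$ a section of $K$, and add
\[
\tau=\hbar\int\beta\,\tr J\mu+\hbar\int\gamma\,(\del\tr J\mu)^n .
\]
Under $d_\cT$ the divergence $\tr J\mu$ transforms as a function, so $D\tau=0$.
Every graph containing $\tau$ has a bridge.
Hence $I_{cl}+\tau$ generates a quantization, and its central charge differs from $\hbar[\Td]_{n+1}$ by a nonzero multiple of $\hbar^2\ch_1^{n+1}$.

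\subsection{Existence of quantizations}

For a large class of theories the same count controls the anomalies that depend on $\phi$.

\begin{thm}\label{thm:exist}
Consider a tensorial theory whose weights are real and nonnegative, and in which $Q^{hol}$ and $I_{int}$ contain no derivatives.
If it has a quantization modulo $\hbar^2$, then it has a quantization to all orders with central charge exactly $\frac\hbar2[\Td\cdot\ch(\cV)]_{n+1}$.
\end{thm}

\begin{proof}
By \eqref{eqn:weight}, invariant functionals have excess at most $n$.
Since $I_{cl}$ has excess zero, lemma \ref{lem:count} shows that the $\phi$-dependent part of $O(I_{cl})$ is $\hbar O_1$, with $O_1\in\cN^{inv}$ of excess $n$.
By hypothesis and (F2), $O_1$ is exact in $\Def$.
Lemma \ref{lem:descent} gives $H\in\cN^{inv}$ with $DH=-O_1$.
As $D$ preserves excess, we may take $H$ of excess $n$.

Put $I=I_{cl}+\hbar H$.
The $\phi$-dependent part of $O(I)$ is $\hbar(O_1+DH)$ plus invariant terms of excess at least $2n$, so it vanishes.
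Finally $\rho_\hbar=\rho$, and $\{\tau,\tau\}$ has excess $2n$.
Apply theorem \ref{thm:main}.
\end{proof}

\section{The exact $a,c$ anomalies}\label{s:ac}

Now let $n=2$, and consider a tensorial theory whose fields are sections of powers of $K$.
The pairing is odd, so $V$ is its even part plus the odd dual.
Write the bundle of even fields as $K^{(R+1)/2}$ with $R\in\End(V_{even})$, so that $\rho=-\frac12\ch_1R$ on $V_{even}$.
For the twist of vector and chiral multiplets, $R$ is the $R$-charge of the fermions \cite[\S4.1]{W}.

Let $\Tr$ be the trace on $V_{even}$.
For even $y$ preserving the pairing,
\begin{equation}\label{eqn:P2}
\tfrac12\big[\widehat A(x)\str e^y\big]_3=\tfrac16\Tr y^3-\tfrac1{12}\ch_2\Tr y .
\end{equation}
At $y=\rho(x)$ this is $\frac1{24}(\Tr R)\ch_1\ch_2-\frac1{48}(\Tr R^3)\ch_1^3$, which is the class $\Theta(R)$ of \eqref{eqn:Theta}.

A theory of \emph{Yang--Mills type} is specified by a reductive Lie algebra $\fg$, a representation $U$ with a commuting diagonalizable operator $R$, and an invariant polynomial $\mathsf W$ on $U$.
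We require $\mathsf W$ to vanish to second order at zero and to have charge two for $R+1$.
The twisted theory \cite{ESW,SW} has odd fields $A\in\fg$, $\beta\in U^*$ and even fields $B\in\fg^*$, $\gamma\in U$, with $R=1$ on $B$.
Its interaction is the integral of
\[
S_{cl}=\tfrac12\langle B,[A,A]\rangle+\langle\beta,A\gamma\rangle+\mathsf W(\gamma),
\]
with the quadratic part of $\mathsf W$ placed in $Q^{hol}$.
The theory is \emph{anomaly free} if
\[
\Tr X^3=\Tr RX^2=\Tr R^2X=\Tr X=0\qquad\text{for all }X\in\fg .
\]
The last two conditions are automatic for semisimple $\fg$.
A \emph{flavor symmetry} is a polynomial vector field on $U$ which commutes with $\fg$ and $R+1$, annihilates $\mathsf W$, and has a linear part $F$ satisfying $\Tr FX^2=0$ for all $X\in\fg$.

\begin{thm}\label{thm:ac}
Consider a tensorial theory on $\C^2$ whose fields are sections of powers of $K$.
\begin{enumerate}
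\item For any interaction, every affine quantization has central charge exactly
\[
\hbar\,\Theta(R)=\hbar\left(\frac23(a-c)\ch_1\ch_2+\frac19\Big(c-\frac53a\Big)\ch_1^3\right).
\]
If $R$ has no eigenvalue $\pm1$ on the fields invariant under a gauge algebra, then every quantization has central charge $\hbar\,\Theta(R_\hbar)$ for some $R_\hbar\equiv R$ modulo $\hbar$.
\item Every anomaly free theory of Yang--Mills type has an affine quantization.
\item In the situation of (2), suppose that $\fg$ is semisimple and that the eigenvalues of $R$ on $U$ lie in $(-1,1)$. Then every quantization has central charge $\hbar\,\Theta(R+F_\hbar)$, where
\[
F_\hbar\in\hbar\End_\fg(U)\hh,\qquad [R,F_\hbar]=0,\qquad \Tr F_\hbar X^2=0\quad(X\in\fg),
\]
and the coefficient of $\hbar$ in $F_\hbar$ is the linear part $F$ of a flavor symmetry. Conversely, $F_\hbar=\hbar F$ occurs for every such $F$. If there is no nonzero flavor symmetry, every quantization has central charge $\hbar\,\Theta(R)$.
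\end{enumerate}
\end{thm}

\subsection{Proof of the theorem}

\begin{proof}[Proof of (1)]
Apply corollary \ref{cor:AB} and \eqref{eqn:P2}.
The only powers of $K$ in $T^{\otimes p}\otimes(T^*)^{\otimes q}$ with $0\le q-p\le2$ are $K^0$ and $K^1$.
Since $\mathfrak{sl}_2$ acts trivially on $V$, an equivariant $\rho_\hbar$ kills $\mathfrak{sl}_2$, and so equals $-\frac12\ch_1R_\hbar$ on $V_{even}$.
\end{proof}

\begin{proof}[Proof of (2) and of the converse in (3)]
Let $v=0$ in case (2), and let $v$ be a flavor symmetry with linear part $F$ in case (3).
Put
\[
I=I_{cl}+\frac\hbar2\int\langle\beta,v(\gamma)\rangle\tr J\mu\ d^2z .
\]
This satisfies the classical master equation, because $v$ is a symmetry and $\tr J\mu$ is an odd field which transforms as a function.

We use the familiar graph count for cotangent theories.
Each vertex has at most one leg $B$ or $\beta$, and each edge uses one such leg.
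So there are no graphs with two or more loops, and a wheel has neither a vertex $\mathsf W$ nor an external leg $B$ or $\beta$.
In proposition \ref{prop:wheel} we may therefore set $\mathsf W=B=\beta=0$.

The matrix $Y$ then preserves the span of $(A,\gamma)$ and its dual.
Order these fields with $A$ first, followed by the components of $\gamma$ by increasing weight.
The entries depending on $\gamma$ are strictly triangular.
For the entries of $dv(\gamma)-F$, this holds because $v$ preserves weights and the weights of $\gamma$ are positive.
These entries drop out of all supertraces.
Thus $O(I)=\hbar\,\Phi_P(J\mu,A)$, where $P(x,X)$ is \eqref{eqn:P2} at
\[
y=-\tfrac12\ch_1(R+\hbar F)-X .
\]
The terms involving $X$ vanish by hypothesis.
By proposition \ref{prop:graphs}, $I$ generates a quantization with central charge $\hbar\,\Theta(R+\hbar F)$.
\end{proof}

\begin{proof}[Proof of the rest of (3)]
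The weights of $A$ and $B$ are $0$ and $2$, and those of $\beta,\gamma$ lie strictly between.

We first choose an admissible complex.
Taking the terms with no $\mu$ and no derivatives gives a surjective chain map
\[
\pi\colon\cN^{inv}\to\big((\Lambda\fg^*\otimes\mathcal M)^\fg,\ \{S_{cl},-\}\big),
\]
where $\mathcal M$ is the finite-dimensional space of weight two polynomials in $B,\beta,\gamma$.
The target is the invariant Chevalley--Eilenberg complex of the dg module $\mathcal M$.
Since $\fg$ is semisimple, $(\Lambda\fg^*)^\fg\otimes\mathcal M^\fg$ is a quasi-isomorphic subcomplex.
The field $B$ occurs in $\mathcal M$ only by itself, so it does not occur in $\mathcal M^\fg$.
This subcomplex is therefore closed under the bracket.
Loops do not contribute to the image of $O(I)$ under $\pi$, by lemma \ref{lem:count}(2).
Hence the preimage $\cN'$ of this subcomplex is admissible, and we may assume that the quantization is generated by $I\in I_{cl}+\hbar\cN'\hh$.

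By $\mathfrak{sl}_2$-invariance, the terms of $I-I_{cl}$ of excess zero with at most one $\mu$ are
\[
\int\big(S_\hbar-S_{cl}+\tfrac12H\tr J\mu\big)\,d^2z .
\]
Here $S_\hbar$ is even, $H$ is odd, and both are $\fg$-invariant functions of weight two.
By the choice of $\cN'$, the difference $S_\hbar-S_{cl}$ contains no $B$, and each of its terms containing $A$ has at least three factors $A$ and at least one other factor.

The part of the quantum master equation of excess zero and linear in $\mu$ says that $\{S_\hbar,H\}=0$.
The quadratic terms of $H$ are $\langle B,\delta A\rangle$ and $\langle\beta,F_\hbar\gamma\rangle$, for some $\delta$ and $F_\hbar$ commuting with $\fg$ and $R$.
The coefficient of $BAA$ in $\{S_\hbar,H\}=0$ says that $\delta$ is a derivation of $\fg$.
It is inner and commutes with $\fg$, so $\delta=0$.
As in the proof of (1), the central charge is $\hbar\,\Theta(R+F_\hbar)$.

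Let $\langle\beta,v_\hbar(\gamma)\rangle$ be the part of $H|_{A=B=0}$ linear in $\beta$, so that $F_\hbar$ is the linear part of $v_\hbar$.
Setting $A=B=\beta=0$ in the same equation gives
\begin{equation}\label{eqn:vW}
v_\hbar(\mathsf W_\hbar)=0,\qquad \mathsf W_\hbar=S_\hbar|_{A=B=\beta=0}\equiv\mathsf W\pmod\hbar .
\end{equation}

Next consider the component of $O(I)$ with inputs $\mu,A,A$, which must vanish.
It has excess two by \eqref{eqn:weight}.
We claim that it receives no tree-level contribution.
The element $-1\in SL_2$ forces every term of $I$ to have even excess.
By \eqref{eqn:weight}, no term consists of a single $\beta$ or $\gamma$ times factors $\mu,A$.
So a tree-level term with inputs only $\mu,A$ arises from a term $I'$ of $I$ in $\mu,A$ alone, either by applying $d_\cT$ or by contracting with a term containing $B$.

By parity, $I'$ has an even number of inputs.
It is not of the form $\mu A$, by $\fg$-invariance.
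It is not of the form $AA$, since there is no $SL_2$-invariant quadratic polynomial in a single momentum.
Thus $I'$ has at least four inputs.
There is no term consisting of $B$ alone, so the resulting tree-level term also has at least four inputs.
This proves the claim.

The component in question is therefore the wheel of proposition \ref{prop:wheel}, with $Y$ replaced by its part linear in $\mu,A$.
That part is $\rho_\hbar(J\mu)-A$, because the cubic terms of $S_\hbar$ containing $A$ are uncorrected.
By \eqref{eqn:P2} the component is a nonzero multiple of
\[
\hbar\int\tr J\mu\ \Tr\big((R+F_\hbar)\,\del A\,\del A\big).
\]
Its vanishing gives $\Tr(R+F_\hbar)X^2=0$, and so $\Tr F_\hbar X^2=0$.

Together with \eqref{eqn:vW}, this shows that the first nonzero coefficient of $v_\hbar$ in powers of $\hbar$, if there is one, is a flavor symmetry.
The remaining assertions follow.
\end{proof}

\subsection{Extremizing $a$}

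Given a quantization on $\C^2$ whose central charge vanishes modulo $\hbar$, define $a_\hbar,c_\hbar\in\C\hh$ by equating the central charge with $\hbar$ times the right side of \eqref{eqn:Theta}.

\begin{cor}\label{cor:IW}
Under the hypotheses of theorem \ref{thm:ac}(3), we have $a_\hbar\equiv a$ modulo $\hbar^2$ for every quantization if and only if
\[
9\Tr R^2F=\Tr F
\]
for the linear part $F$ of every flavor symmetry.
In that case the values of $c_\hbar$ modulo $\hbar^2$ are exactly $c-\frac{\hbar}{16}\Tr F$, as $F$ ranges over these linear parts.
\end{cor}

\begin{proof}
Replacing $R$ by $R+\hbar F$ changes $a$ and $c$, to first order, by $\frac{3\hbar}{32}(9\Tr R^2F-\Tr F)$ and $\frac{\hbar}{32}(27\Tr R^2F-5\Tr F)$.
\end{proof}

For linear flavor symmetries this is the condition which Intriligator and Wecht \cite{IW} derived for the superconformal $R$-symmetry.
The corollary characterizes it in terms of the twisted theory alone.
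It does not address whether the critical point is a maximum.

\section{Higher loops in holomorphic QCD}\label{s:qcd}

Take $\fg=\mathfrak{sl}(N_c)$ with $N_f>N_c\geq2$ flavors and $\mathsf W=0$.
The theory is anomaly free when $R=-N_c/N_f$ on $U$, so theorem \ref{thm:ac}(3) applies.
All summands of $U$ have the same Dynkin index, so the condition $\Tr F_\hbar X^2=0$ becomes $\Tr F_\hbar=0$.
Writing the central charge as $\hbar(a^{hol}\ch_1\ch_2+c^{hol}\ch_1^3)$, we find for every quantization that
\begin{align*}
a^{hol}&=-\frac{N_c^2+1}{24},\\
c^{hol}&=\frac1{48}\left(\frac{2N_c^4}{N_f^2}-N_c^2+1\right)+\frac{N_c}{16N_f}\Tr F_\hbar^2-\frac1{48}\Tr F_\hbar^3 .
\end{align*}

Thus the one-loop value of $a^{hol}$ found in \cite[\S5]{W} is exact in every quantization.
The value of $c^{hol}$ found there is exact in every affine quantization, and is never corrected at two loops.
It can be corrected at three loops.
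If $F$ is $1$ on quarks and $-1$ on antiquarks, then the quantization with $F_\hbar=\hbar F$ shifts $c^{hol}$ by $\hbar^2N_c^2/8$.
So the word ``affine'' cannot be removed from the first assertion of theorem \ref{thm:ac}, even for QCD.

\begin{thebibliography}{99}

\bibitem{AB} S. Adler and W. Bardeen, \emph{Absence of higher-order corrections in the anomalous axial-vector divergence equation}, Phys. Rev. 182 (1969).

\bibitem{AFGJ} D. Anselmi, D. Freedman, M. Grisaru, and A. Johansen, \emph{Nonperturbative formulas for central functions of supersymmetric gauge theories}, arXiv:hep-th/9708042.

\bibitem{BGWW} P. Bomans, N. Garner, B. R. Williams, and J. Wu, \emph{Unravelling the holomorphic twist II: anomalies and extended supersymmetry}, arXiv:2509.16737.

\bibitem{BW} P. Bomans and J. Wu, \emph{Unravelling the holomorphic twist: central charges}, arXiv:2311.04304.

\bibitem{BDK} F. Brandt, N. Dragon, and M. Kreuzer, \emph{The gravitational anomalies}, Nucl. Phys. B 340 (1990).

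\bibitem{BGKWY} K. Budzik, D. Gaiotto, J. Kulp, J. Wu, and M. Yu, \emph{Feynman diagrams in four-dimensional holomorphic theories and the Operatope}, arXiv:2207.14321.

\bibitem{CH} S. Coleman and B. Hill, \emph{No more corrections to the topological mass term in QED$_3$}, Phys. Lett. B 159 (1985).

\bibitem{C} K. Costello, \emph{Renormalization and effective field theory}, American Mathematical Society, 2011.

\bibitem{CG} K. Costello and O. Gwilliam, \emph{Factorization algebras in quantum field theory}, vol. 2, Cambridge University Press, 2021.

\bibitem{CL} K. Costello and S. Li, \emph{Anomaly cancellation in the topological string}, arXiv:1905.09269.

\bibitem{ESW} C. Elliott, P. Safronov, and B. R. Williams, \emph{A taxonomy of twists of supersymmetric Yang--Mills theory}, arXiv:2002.10517.

\bibitem{FFS} B. Feigin, G. Felder, and B. Shoikhet, \emph{Hochschild cohomology of the Weyl algebra and traces in deformation quantization}, Duke Math. J. 127 (2005).

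\bibitem{GKW} D. Gaiotto, J. Kulp, and J. Wu, \emph{Higher operations in perturbation theory}, arXiv:2403.13049.

\bibitem{GG} R. Grady and O. Gwilliam, \emph{One-dimensional Chern--Simons theory and the $\hat A$ genus}, arXiv:1110.3533.

\bibitem{GW1} Z. Gui and B. R. Williams, \emph{Two-dimensional Virasoro algebras}, arXiv:2605.10549.

\bibitem{GW2} Z. Gui and B. R. Williams, \emph{Higher-dimensional Virasoro algebras}, arXiv:2608.04965.

\bibitem{IW} K. Intriligator and B. Wecht, \emph{The exact superconformal R-symmetry maximizes $a$}, arXiv:hep-th/0304128.

\bibitem{Li} S. Li, \emph{Vertex algebras and quantum master equation}, arXiv:1612.01292.

\bibitem{SW} I. Saberi and B. R. Williams, \emph{Superconformal algebras and holomorphic field theories}, Ann. Henri Poincar\'e 24 (2023).

\bibitem{Wang} M. Wang, \emph{Feynman graph integrals on $\C^d$}, arXiv:2401.08113.

\bibitem{WW} M. Wang and B. R. Williams, \emph{On the renormalization and quantization of topological-holomorphic field theories}, arXiv:2407.08667.

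\bibitem{W} B. R. Williams, \emph{A complex geometric perspective on $a,c$ anomalies}, arXiv:2404.16128.

\bibitem{Wgf} B. R. Williams, \emph{The local cohomology of vector fields}, arXiv:2405.05174.

\end{thebibliography}

\end{document}
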